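\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Two-distance sets with superlinear Borsuk number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two-distance sets in $\R^d$ that cannot be divided into fewer than $d^{5/4-o(1)}$ parts of smaller diameter. The earlier lower bounds, which come from Euclidean representations of strongly regular graphs, are linear in $d$. Our sets consist of equiangular unit vectors, whose number has order $d^{5/4}$, and every subset of smaller diameter has polylogarithmic size.
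\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\R^d$ be a finite set with at least two points. It is a \emph{two-distance set} if the distances between its distinct points take at most two values. The \emph{Borsuk number} of $X$ is the least number of parts of smaller diameter into which $X$ can be divided. We write $b_2(d)$ for the largest Borsuk number of a two-distance set in $\R^d$. The regular simplex gives $b_2(d)\ge d+1$, and $b_2(d)\le\binom{d+2}2$ because no two-distance set has more points than that~\cite{Bl}. The order of growth of $b_2(d)$ is unknown; see~\cite{Ka} for a survey of the surrounding problems. We prove that it exceeds the linear order by a power of $d$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that for all $d\ge2$
\[
b_2(d)\ge c\,\frac{d^{5/4}}{(\log d)^{35}}.
\]
\end{theorem}

Borsuk~\cite{Bors} asked whether $d+1$ parts suffice for every bounded set in $\R^d$. Kahn and Kalai~\cite{KK} showed that they do not, using sets with many distances. Larman's question whether $b_2(d)=d+1$ was settled by Bondarenko~\cite{Bo}, who obtained $b_2(65)\ge84$ and $b_2(782)\ge1377$ from the Euclidean representations of two strongly regular graphs. Jenrich and Brouwer~\cite{JB} lowered the dimension of the first example to $64$. By joining copies of the second example, Bondarenko also obtained $b_2(d)\ge(\frac{1377}{783}-o(1))d$. To our knowledge this was the best asymptotic lower bound, and it was not known whether $b_2(d)/d$ is bounded.

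The problem is one about cliques. Join two points of $X$ when their distance is less than the diameter. The subsets of smaller diameter are then the cliques of the resulting graph. A representation in a space of small dimension tends to force cliques. This is the first step in the proof by Bondarenko, Prymak and Radchenko~\cite{BPR} that no strongly regular graph has parameters $(76,30,8,14)$, and their count of $4$-cliques was later used to exclude other parameter sets~\cite{AM1,AM2,BMPRV}. (For the parallel question of when a spectral gap forces a $4$-clique, see~\cite{HIV}.) It is natural to ask how large a clique is forced by $v$ points in dimension $d$. If a clique of order $v/d$ were always present, a greedy partition would give $b_2(d)=O(d\log d)$. The next theorem, which implies Theorem~\ref{main}, shows that all cliques may be of polylogarithmic size even when $v/d$ is a power of $d$.

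\begin{theorem}\label{vectors}
Let $q=2^{256e}$, where $e$ is a sufficiently large integer, and put
\[
v=q^5/4,\qquad \alpha=q\,(q+q^{1/2}+q^{1/8}+4)-1.
\]
There are $v$ unit vectors in $\R^{7q^4}$ with pairwise dot products $\pm1/\alpha$ such that, among any more than $(32\log_2v)^{35}$ of them, some two have a negative dot product.
\end{theorem}

The proof has three steps. First we use quadratic forms in characteristic two to build Gram matrices of small rank with off-diagonal entries $0,\pm1$. Their supports partition the edges of a complete multipartite graph, and no support contains a $K_{7,7}$ whose vertices lie in different parts. Next we apply these matrices on five scales, so as to cover all pairs of points, and replace every point by many vectors with the help of a partial Hadamard matrix. This multiplies the number of vectors by a power of the dimension, while the dimension stays the same. Finally we twist each matrix by its own random signs. Since the supports contain no $K_{7,7}$, a large clique would have to satisfy too many independent conditions on these signs.

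Several ingredients are known. The use of a Hadamard matrix extends the construction of Goethals and Seidel~\cite{GS} and the Steiner equiangular tight frames of Fickus, Mixon and Tremain~\cite{FMT}; see also~\cite{FJ}. The vectors in the first step are of the Kerdock and Delsarte--Goethals type~\cite{DG,CCKS}, and they form mutually unbiased weighing matrices~\cite{BKR}. De Caen~\cite{dC} used related vectors to construct quadratically many equiangular lines, but his lines split into $O(d)$ cliques. Random choices in constructions of this kind go back at least to Fon-Der-Flaass~\cite{FdF}, and our argument excluding $K_{7,7}$ resembles the parity argument of Mermin~\cite{Me}.

Section~\ref{prel} collects the standard facts that we need. The matrices without $K_{7,7}$ are constructed in Section~\ref{seed}. In Section~\ref{reduction} we derive both theorems from three lemmas and prove the first of them. The other two are proved in Sections~\ref{decomp} and~\ref{cliques}. No computer calculations are used.

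\section{Preliminaries}\label{prel}

The letters $I$ and $J$ stand for the identity matrix and the all-one matrix. The clique number of a graph $G$ is denoted by $\omega(G)$. When we say that a graph contains $K_{7,7}$, the subgraph need not be induced.

\subsection{Euclidean representation}
Let $M$ be a symmetric matrix with off-diagonal entries $\pm1$. We denote by $G(M)$ the graph on its index set in which two distinct indices are adjacent when the corresponding entry equals $+1$.

\begin{proposition}\label{rep}
Let $M$ be a non-negative definite $v\times v$ matrix of rank at most $d$, with diagonal entries $\alpha>1$ and off-diagonal entries $\pm1$, not all of them $+1$. Then $M/\alpha$ is the Gram matrix of a two-distance set of $v$ unit vectors in $\R^d$, and the Borsuk number of this set is at least $v/\omega(G(M))$.
\end{proposition}

\begin{proof}
The squared distances between the vectors are $2\pm2/\alpha$, and the larger value occurs. Hence a subset has smaller diameter exactly when it is a clique of $G(M)$.
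\end{proof}

\subsection{Partial Hadamard matrices}
A \emph{partial Hadamard matrix} is a rectangular matrix with entries $\pm1$ and pairwise orthogonal rows. We call it \emph{normalized} if its first column consists of ones. The following fact is known (compare~\cite{dL}), and we include the short argument.

\begin{lemma}\label{hadamard}
If $n$ is a sufficiently large multiple of $4$ and $1\le\rho\le n/4$, then a normalized partial Hadamard matrix of size $\rho\times n$ exists.
\end{lemma}

\begin{proof}
For any fixed $\theta>11/20$, every sufficiently large odd integer $m$ is a sum of three primes, each within $m^\theta$ of $m/3$, see~\cite{MMS}. Thus $n/2-3=\ell_1+\ell_2+\ell_3$ with odd primes $\ell_i\ge n/8$. By Paley's constructions~\cite{Pa}, there is a Hadamard matrix of order $2(\ell+1)$ for every odd prime $\ell$. The three orders $2(\ell_i+1)$ are at least $n/4$ and add up to $n$. Take $\rho$ rows of each of the three matrices, place them side by side, and multiply the rows by suitable signs.
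\end{proof}

\subsection{Random signs}
By the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, a graph on $n$ vertices without $K_{7,7}$ has at most
\begin{equation}\label{kst}
\tfrac12\,6^{1/7}n^{13/7}+3n\le 4n^{13/7}
\end{equation}
edges.

\begin{lemma}\label{signs}
Let $t\ge2$. Suppose that every edge $\{i,j\}$ of the complete graph on $\{1,\dots,t\}$ has a color $\tau(i,j)$ and a fixed sign $\sigma(i,j)$, and that there is no monochromatic $K_{7,7}$. Let $\eps_\tau(i)$ be independent uniform random signs, one for each color $\tau$ and each vertex $i$. Then the probability that
\begin{equation}\label{allplus}
\sigma(i,j)\,\eps_{\tau(i,j)}(i)\,\eps_{\tau(i,j)}(j)=1\quad\text{for all }i\ne j
\end{equation}
is at most $2^{-t^{8/7}/32}$.
\end{lemma}

\begin{proof}
Let $n_\tau$ be the number of vertices incident with an edge of color $\tau$. By~\eqref{kst}, there are at most $4n_\tau t^{6/7}$ edges of this color. The total number of edges is $\binom t2\ge t^2/4$, so
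\[
\sum_\tau n_\tau\ge t^{8/7}/16.
\]
In each color class choose a spanning forest. The class has at most $n_\tau/2$ components, so this forest has at least $n_\tau/2$ edges. The products $\eps_\tau(i)\eps_\tau(j)$ over the edges of a forest are independent uniform signs, and different colors involve different variables. Therefore~\eqref{allplus} includes at least $t^{8/7}/32$ independent conditions, each of probability $1/2$.
\end{proof}

\section{Gram matrices without $K_{7,7}$}\label{seed}

In this section $q$ is an arbitrary power of $2$. Let $\F=\F_q$, let $\Tr$ be the trace from $\F$ to $\F_2$, and put $\psi(x)=(-1)^{\Tr x}$.

\subsection{A character sum}
For $a,\xi\in\F^3$ set
\[
Q_a(\xi)=a_1\xi_2\xi_3+a_2\xi_1\xi_3+a_3\xi_1\xi_2,
\qquad a\cdot\xi=a_1\xi_1+a_2\xi_2+a_3\xi_3.
\]

\begin{lemma}\label{sum}
If $a,\delta\in\F^3$ and $a_1\ne0$, then
\[
\frac1{q^2}\sum_{\xi\in\F^3}\psi\bigl(Q_a(\xi)+\delta\cdot\xi\bigr)=
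\begin{cases}
\psi(\delta_2\delta_3/a_1),&\text{if }(a\cdot\delta)^2=a_1a_2a_3,\\
0,&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The argument of $\psi$ equals
\[
\xi_2(a_1\xi_3+a_3\xi_1+\delta_2)+\xi_3(a_2\xi_1+\delta_3)+\delta_1\xi_1.
\]
Summation over $\xi_2$ gives a factor $q$ and forces $\xi_3=(a_3\xi_1+\delta_2)/a_1$. After this substitution the argument becomes
\[
\frac{a_2a_3}{a_1}\,\xi_1^2+\frac{a\cdot\delta}{a_1}\,\xi_1+\frac{\delta_2\delta_3}{a_1}.
\]
Since $\psi(x^2)=\psi(x)$, we have $\psi(Ax^2+Bx)=\psi((A+B^2)x^2)$. The sum of this expression over $x\in\F$ is $q$ if $A=B^2$, and is $0$ otherwise. Applying this to the sum over $\xi_1$ finishes the proof.
\end{proof}

\subsection{The matrices $B_\tau$}

\begin{theorem}\label{seedthm}
There are real non-negative definite matrices $B_\tau$, $\tau\in\F$, with rows and columns indexed by $\F\times\F^3$, that have the following properties.
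\begin{itemize}
\item[(i)] Each $B_\tau$ has rank at most $q^3$, and all its diagonal entries equal $q$.
\item[(ii)] If $z\ne z'$, then $B_\tau((u,z),(u,z'))=0$ for all $u$ and $\tau$.
\item[(iii)] If $u\ne u'$, then $B_\tau((u,z),(u',z'))\ne0$ for exactly one $\tau$, and this entry is $\pm1$. We call this $\tau$ the \emph{color} of the pair.
\item[(iv)] No $14$ elements of $\F\times\F^3$ with distinct first coordinates span a monochromatic $K_{7,7}$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\gamma(u)=(u^2,u^4,u^6)$. For $(u,z)\in\F\times\F^3$ define a real vector with $q^3$ coordinates by
\[
f_{u,z}(\xi)=\frac1q\,\psi\bigl(Q_{\gamma(u)}(\xi)+z\cdot\xi\bigr),\qquad\xi\in\F^3.
\]
The dot product of $f_{u,z}$ and $f_{u',z'}$ is
\[
\frac1{q^2}\sum_{\xi\in\F^3}\psi\bigl(Q_a(\xi)+\delta\cdot\xi\bigr),
\qquad a=\gamma(u)+\gamma(u'),\quad \delta=z+z'.
\]
If $u=u'$, it equals $q$ for $z=z'$ and $0$ for $z\ne z'$. If $u\ne u'$, then $a_1=(u+u')^2\ne0$. Moreover, $a_1a_2a_3=\kappa(u,u')^2$, where
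\begin{equation}\label{kappa}
\begin{split}
\kappa(x,y)&=(x+y)(x^2+y^2)(x^3+y^3)\\
&=x^6+x^5y+x^4y^2+x^2y^4+xy^5+y^6.
\end{split}
\end{equation}
By Lemma~\ref{sum}, the dot product is then $\pm1$ if
\begin{equation}\label{support}
\bigl(\gamma(u)+\gamma(u')\bigr)\cdot(z+z')=\kappa(u,u'),
\end{equation}
and it is $0$ otherwise.

Let $B_\tau$ be the Gram matrix of the vectors $f_{u,\,z+(\tau u^2,0,0)}$, indexed by $(u,z)$. Properties (i) and (ii) are clear. For $u\ne u'$, the shift by $\tau$ adds $\tau(u+u')^4$ to the left side of~\eqref{support}. Hence equality holds for exactly one $\tau$, which proves (iii).

Suppose that (iv) fails for some color $\tau$. After absorbing the shift into the second coordinates, we obtain elements $(x_i,z_i)$ and $(y_j,w_j)$, $1\le i,j\le7$, with distinct first coordinates, such that
\begin{equation}\label{biclique}
\bigl(\gamma(x_i)+\gamma(y_j)\bigr)\cdot(z_i+w_j)=\kappa(x_i,y_j)\quad\text{for all }i,j.
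\end{equation}
Vandermonde matrices on distinct nodes are invertible, so there are $\lambda_i,\mu_j\in\F$ such that, for $0\le k\le6$,
\[
\sum_{i=1}^7\lambda_ix_i^k=\begin{cases}1,&k=5,\\0,&k\ne5,\end{cases}
\qquad
\sum_{j=1}^7\mu_jy_j^k=\begin{cases}1,&k=1,\\0,&k\ne1.\end{cases}
\]
In particular,
\[
\sum_i\lambda_i=\sum_j\mu_j=0,\qquad \sum_i\lambda_i\gamma(x_i)=\sum_j\mu_j\gamma(y_j)=0.
\]
Multiply~\eqref{biclique} by $\lambda_i\mu_j$ and sum over $i$ and $j$. The left side expands into the four terms $\gamma(x_i)\cdot z_i$, $\gamma(x_i)\cdot w_j$, $\gamma(y_j)\cdot z_i$ and $\gamma(y_j)\cdot w_j$, and each of them contributes $0$. The right side gives the coefficient of $x^5y$ in~\eqref{kappa}, which is $1$. This contradiction proves (iv).
\end{proof}

\section{Reduction to a system of matrices of small rank}\label{reduction}

Let $P$ be a finite set and let $q$ be a positive integer. A sequence $W_0,W_1,\dots,W_R$ of real non-negative definite matrices indexed by $P$ will be called a \emph{$q$-system} if it satisfies two conditions:
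\begin{itemize}
\item[(a)] the diagonal entries of $W_0$ equal $q-1$, and those of $W_1,\dots,W_R$ equal $q$;
\item[(b)] for any distinct $p,p'\in P$, exactly one of the numbers $W_i(p,p')$, $0\le i\le R$, is non-zero, and it is $\pm1$.
\end{itemize}
Let $H$ be a normalized partial Hadamard matrix with rows $1,\dots,\rho$ and columns $0,\dots,R$, so that $H_{h,0}=1$ for all $h$. We define a matrix $M$ indexed by $P\times\{1,\dots,\rho\}$ by
\begin{equation}\label{defM}
M\bigl((p,h),(p',h')\bigr)=\sum_{i=0}^R H_{h,i}H_{h',i}\,W_i(p,p').
\end{equation}
The theorems of the introduction are consequences of the following three lemmas.

\begin{lemma}\label{assembly}
The matrix $M$ is non-negative definite and has rank at most $\sum_{i=0}^R\rank W_i$. Its diagonal entries equal $(R+1)q-1$, and its off-diagonal entries are $\pm1$. The off-diagonal entries with $p=p'$ equal $-1$.
\end{lemma}

\begin{lemma}\label{system}
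Let $q=2^{256e}$ with an integer $e\ge1$, and let $R=q+q^{1/2}+q^{1/8}+3$. On a set $P$ of $q^4$ points there is a random $q$-system $W_0,\dots,W_R$, constructed in Section~\ref{decomp}, which always satisfies $\sum_{i=0}^R\rank W_i\le7q^4$.
\end{lemma}

\begin{lemma}\label{small}
Fix a normalized partial Hadamard matrix $H$ of size $\rho\times(R+1)$, and put $v=\rho q^4$. For the random system of Lemma~\ref{system}, with positive probability
\[
\omega(G(M))\le(32\log_2v)^{35}.
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{vectors} and~\ref{main}]
The number $R+1=q+q^{1/2}+q^{1/8}+4$ is a multiple of $4$ and exceeds $q$. For large $e$, Lemma~\ref{hadamard} therefore provides a matrix $H$ with $\rho=q/4$ rows. By Lemmas~\ref{assembly}--\ref{small}, there is a non-negative definite matrix $M$ of order $v=q^5/4$ and rank at most $7q^4$, with diagonal entries $\alpha=(R+1)q-1$ and off-diagonal entries $\pm1$, such that $\omega(G(M))\le(32\log_2v)^{35}$. The vectors with Gram matrix $M/\alpha$ are the ones required in Theorem~\ref{vectors}.

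Now let $d$ be large, and take the largest $e$ with $7q^4\le d$. Then $q^4>d/(7\cdot2^{1024})$, so $c'd^{5/4}\le v\le d^2$ with an absolute constant $c'>0$. Proposition~\ref{rep} gives
\[
b_2(d)\ge \frac{c'd^{5/4}}{(64\log_2d)^{35}}.
\]
The remaining finitely many $d$ are covered by decreasing the constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{assembly}]
Let $H_i$ denote column $i$ of $H$. Then
\[
M=\sum_{i=0}^RW_i\otimes H_iH_i^{\mathsf T},
\]
which proves the statements about definiteness and rank. If $p\ne p'$, then by (b) the sum~\eqref{defM} has a single non-zero term, and this term is $\pm1$. If $p=p'$, then by (a) and the normalization of $H$ the sum equals
\[
q\sum_{i=0}^RH_{h,i}H_{h',i}-1.
\]
This is $(R+1)q-1$ for $h=h'$ and $-1$ for $h\ne h'$.
\end{proof}

\begin{remark}
Take $q=1$ and $W_0=0$, and let $W_1,\dots,W_R$ be the direct sums of all-one matrices given by the parallel classes of a resolvable Steiner system with blocks of size $k$. For a square Hadamard matrix $H$, Lemma~\ref{assembly} then yields the frames of~\cite{GS,FMT}. In these frames the ratio $v/d$ is close to $k$, but every block also gives rise to cliques of size $k$. The matrices of Theorem~\ref{seedthm} save as much rank as blocks of size $q$ do, without creating such cliques.
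\end{remark}

\section{Construction of the system}\label{decomp}

The matrices of Theorem~\ref{seedthm} do not cover the pairs with equal first coordinates. We cover these pairs by applying the same theorem over smaller fields.

\begin{proof}[Proof of Lemma~\ref{system}]
Put
\[
(q_1,q_2,q_3,q_4,q_5)=(2^{256e},\,2^{192e},\,2^{144e},\,2^{108e},\,2^{81e}).
\]
Then
\[
q_1=q,\qquad q_j^3=q_{j+1}^4\quad(1\le j\le4),\qquad q_5^3<q.
\]
Let $|P|=q^4$. We define partitions $\Pi_0,\Pi_1,\dots,\Pi_5$ of $P$, each refining the previous one, and start with $\Pi_0=\{P\}$. Suppose that $1\le j\le 5$ and that all cells of $\Pi_{j-1}$ have $q_j^4$ points. Identify each of these cells with $\F_{q_j}\times\F_{q_j}^3$ by a fixed bijection, and take the sets $\{u\}\times\F_{q_j}^3$ as the cells of $\Pi_j$. They have $q_j^3$ points, which equals $q_{j+1}^4$ for $j\le4$, so the process can be continued.

For $1\le j\le5$ and $\tau\in\F_{q_j}$, let $B_{j,\tau}$ be the block diagonal matrix indexed by $P$ that has one block for each cell of $\Pi_{j-1}$, every block being the matrix $B_\tau$ of Theorem~\ref{seedthm} for the field $\F_{q_j}$. Choose independent uniform random signs $\eps_{j,\tau}(p)$ for all $j$, $\tau$ and $p\in P$, and set
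\begin{equation}\label{twist}
\wt B_{j,\tau}(p,p')=\eps_{j,\tau}(p)\,\eps_{j,\tau}(p')\,B_{j,\tau}(p,p').
\end{equation}
The matrix $\wt B_{j,\tau}$ is non-negative definite and its diagonal entries equal $q_j$. It has $q^4/q_j^4$ blocks, each of rank at most $q_j^3$. Summing over the $q_j$ values of $\tau$, we get
\begin{equation}\label{levelrank}
\sum_{\tau}\rank\wt B_{j,\tau}\le q^4\qquad(1\le j\le5).
\end{equation}

Let $W_0$ be the block diagonal matrix with a block $qI-J$ for each cell of $\Pi_5$. These cells have $q_5^3<q$ points, so $W_0$ is non-negative definite. Its diagonal entries equal $q-1$. The matrices $W_1,\dots,W_R$ are the following ones, listed in some fixed order.
\begin{itemize}
\item For each $j=1,2,3$, split $\F_{q_j}$ in a fixed way into groups of $q/q_j$ elements, and for each group take the sum of the corresponding matrices $\wt B_{j,\tau}$. This produces $q_j^2/q$ matrices, that is, $q$ matrices for $j=1$, $q^{1/2}$ for $j=2$, and $q^{1/8}$ for $j=3$.
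\item Take the single matrix
\[
\sum_{\tau}\wt B_{4,\tau}+\sum_{\tau}\wt B_{5,\tau}+(q-q_4^2-q_5^2)I.
\]
The coefficient of $I$ is positive, since $2^{216e}+2^{162e}<2^{256e}$.
\item Take two copies of $qI$.
\end{itemize}
These are $q+q^{1/2}+q^{1/8}+3=R$ non-negative definite matrices with diagonal entries $q$, so (a) holds. Each $\wt B_{j,\tau}$ is a summand of exactly one of them, whose index we denote by $i(j,\tau)$. By~\eqref{levelrank}, the ranks of the matrices in the first item add up to at most $3q^4$. The other four matrices, $W_0$ included, have rank at most $|P|=q^4$ each. The total is at most $7q^4$.

It remains to check (b). Let $p\ne p'$. By Theorem~\ref{seedthm}(ii), $B_{k,\tau}(p,p')=0$ whenever $p$ and $p'$ lie in the same cell of $\Pi_k$. If they lie in the same cell of $\Pi_5$, this applies to every $k$, and the only non-zero entry is $W_0(p,p')=-1$.

Otherwise, let $j$ be the least index such that $p$ and $p'$ lie in different cells of $\Pi_j$. Then $B_{k,\tau}(p,p')=0$ for $k<j$, as we have just seen. The entries $B_{k,\tau}(p,p')$ with $k>j$ and the entry $W_0(p,p')$ vanish too, because they lie outside the diagonal blocks. By Theorem~\ref{seedthm}(iii), exactly one $\tau$ has $B_{j,\tau}(p,p')\ne0$, and this entry is $\pm1$. Thus (b) holds, and the non-zero entry is
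\begin{equation}\label{entry}
W_{i(j,\tau)}(p,p')=\wt B_{j,\tau}(p,p').\qedhere
\end{equation}
\end{proof}

\section{The bound on cliques}\label{cliques}

We keep the notation of Section~\ref{decomp}. The vertices of $G(M)$ are the pairs $(p,h)$, and we say that such a vertex lies \emph{over} any cell that contains $p$.

\begin{proof}[Proof of Lemma~\ref{small}]
Let $t=\lfloor(32\log_2v)^7\rfloor+1$. Call a set of $t$ vertices \emph{spread} if, for some $j\in\{1,\dots,5\}$, its vertices lie over a single cell of $\Pi_{j-1}$ and over $t$ different cells of $\Pi_j$. This notion does not depend on the random signs.

Fix a spread set $T$ and the corresponding index $j$. The points $p$ with $(p,h)\in T$ belong to one copy of $\F_{q_j}\times\F_{q_j}^3$ and have distinct first coordinates. Color the pairs of elements of $T$ as in Theorem~\ref{seedthm}(iii). By Theorem~\ref{seedthm}(iv), there is no monochromatic $K_{7,7}$. If the pair $(p,h),(p',h')\in T$ has color $\tau$, then~\eqref{defM}, \eqref{twist} and~\eqref{entry} give
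\[
M\bigl((p,h),(p',h')\bigr)=\sigma\,\eps_{j,\tau}(p)\,\eps_{j,\tau}(p'),
\]
where the sign
\[
\sigma=H_{h,i(j,\tau)}H_{h',i(j,\tau)}B_{j,\tau}(p,p')
\]
is not random. The points $p$ of $T$ are distinct, so the signs $\eps_{j,\tau}(p)$ involved here are independent. By Lemma~\ref{signs}, the probability that $T$ is a clique is at most $2^{-t^{8/7}/32}$.

There are at most $v^t$ spread sets, and $t^{1/7}>32\log_2v$. Hence the probability that some spread set is a clique is at most
\[
v^t\,2^{-t^{8/7}/32}=2^{\,t(\log_2v-t^{1/7}/32)}<1.
\]
Thus, with positive probability, no spread set is a clique. Fix signs with this property, and let $C$ be any clique of $G(M)$.

Say that a cell is \emph{occupied} if some vertex of $C$ lies over it. A cell of $\Pi_{j-1}$ contains at most $t-1$ occupied cells of $\Pi_j$, since otherwise $C$ would contain a spread set. Consequently, at most $(t-1)^5$ cells of $\Pi_5$ are occupied.

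Finally, two distinct vertices $(p,h)$ and $(p',h')$ over the same cell of $\Pi_5$ are never adjacent. For $p=p'$ this is part of Lemma~\ref{assembly}. For $p\ne p'$ the entry of $M$ is $H_{h,0}H_{h',0}W_0(p,p')=-1$. Therefore
\[
|C|\le(t-1)^5\le(32\log_2v)^{35}.\qedhere
\]
\end{proof}

\begin{remark}
Let $M$ be the matrix from the proof of Theorem~\ref{vectors}, and let $A$ be the adjacency matrix of $G(M)$. Then
\[
2A+(\alpha+1)I=M+J,
\]
and the right side is non-negative definite of rank at most $7q^4+1$. So $G(M)$ is a graph on $v$ vertices with polylogarithmic clique number whose least eigenvalue $-(\alpha+1)/2$ is of order $v^{2/5}$ and has multiplicity $v-O(v^{4/5})$.
\end{remark}

\begin{remark}
The clique bound in Theorem~\ref{vectors} is best possible up to the power of the logarithm. Indeed, the entries of any principal submatrix of $M$ have a non-negative sum. Hence any $n$ vertices induce a subgraph of average degree at least $(n-\alpha-1)/2$, which is at least $n/4$ when $n\ge2\alpha+2$. Passing repeatedly to the neighborhood of a vertex of largest degree, we find a clique of size at least $\log_4(v/(2\alpha+2))$, and this is of order $\log v$.
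\end{remark}

\begin{remark}
We have made no attempt to optimize the constants, and the construction gives nothing new in small dimensions. Two questions remain open. One is the true exponent of $b_2(d)$, which lies between $5/4$ and $2$. The other is whether superlinear Borsuk numbers occur for the Euclidean representations of strongly regular graphs themselves; we do not claim that the graphs constructed here are strongly regular.
\end{remark}

\end{document}
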